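\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Almost sure lack of smoothing for NLS on $\Sp$]{Almost sure lack of smoothing for NLS on the $2d$ sphere: exact asymptotics and sharp threshold}
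\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wick ordered cubic Schr\"odinger equation on the two-dimensional sphere with Gaussian data of regularity just below $H^{\alpha-1}$. For $\alpha>\frac12$, Burq, Camps, Latocca, Sun and Tzvetkov proved a logarithmic lower bound for the mean square $H^{\alpha-1}$ norm of the truncated second Picard iteration. We compute this squared norm almost surely, at all times and up to a bounded error. The leading coefficient is given by the averages of the density over great circles, and it vanishes only at $t=0$. We show that the threshold $\alpha=\frac12$ is sharp: at and below it, the iteration diverges as a distribution. Finally, for $\alpha>1$, we prove the corresponding asymptotics for the nonlinear solution itself. For small nonzero times, no function of the Laplacian applied to the data approximates the solution up to an error in $H^{\alpha-1}$.
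\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}

For many dispersive equations with random data, the solution is the free evolution plus a smoother function. On the sphere there is an obstruction to this picture. The purpose of this article is to compute that obstruction exactly, first for the second Picard iteration and then for the flow.

\subsubsection{The cubic Schr\"odinger equation on the sphere}

Burq, G\'erard and Tzvetkov solved the cubic Schr\"odinger equation locally in $H^s$, $s>\frac12$, on every compact surface \cite{BGT04}. On $\Sp$ they reached $s>\frac14$ \cite{BGT05}. Below $\frac14$ the flow is not uniformly continuous, because of spherical harmonics which concentrate on a great circle \cite{BGT02,BGT10}. Great circles also govern the linear equation with a potential: at high frequency, the potential acts through its averages over closed geodesics. This principle goes back to Weinstein \cite{Wei}, Guillemin \cite{Gui} and Widom \cite{Wid}; see Maci\`a--Rivi\`ere \cite{MR} for the time-dependent problem.

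\subsubsection{Random data and nonlinear smoothing}

On the torus $\mathbb T^2$, Bourgain \cite{Bou96} showed that the Wick ordered Duhamel term is smoother than Gaussian free field data. Smoothing of this kind also underlies the theory of Burq--Tzvetkov \cite{BT}. Burq, Camps, Latocca, Sun and Tzvetkov \cite{BCLST} discovered that on $\Sp$ it fails in mean square for the second Picard iteration, because of a resonant interaction between high and low frequencies.

Burq, Camps, Sun and Tzvetkov \cite{BCST} then constructed local solutions at all positive regularities. They absorb this interaction into random averaging operators, building on Bringmann \cite{Bri} and Deng--Nahmod--Yue \cite{DNY1}. See \cite{BCST2} for an account that includes the Gibbs measure, and \cite{MSSZZ} for an application to pointwise convergence. These works point out that no gain of regularity is to be expected. To our knowledge, the lower bound of \cite{BCLST}, recalled in \eqref{eq:old} below, has remained the best result proved in this direction.

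\subsection{Set up and main results}

Let $\sigma$ be the uniform probability measure on $\Sp$. We write $\jb{f|g}=\int f\bar g\dd\sigma$, and $\|\cdot\|$ is the $L^2(\Sp)$ norm. With $L=1-\Delta$, the equation is
\begin{equation}\label{eq:NLS}\tag{NLS}
i\partial_tu-Lu=\cN(u):=(|u|^2-2\|u\|^2)u .
\end{equation}
The space $\cE_n$ of spherical harmonics of degree $n$ has dimension $d_n=2n+1$, and $L=\lambda_n^2:=n^2+n+1$ on it. Let $\pi_n$ be the orthogonal projector on $\cE_n$, and set
\[
\Pi_N=\sum_{n\le N}\pi_n,\qquad \Pi_N^\perp=1-\Pi_N,\qquad \|f\|_{H^s}^2=\sum_n\lambda_n^{2s}\|\pi_nf\|^2 .
\]
Let $(b_{n,k})_{|k|\le n}$ be an orthonormal basis of $\cE_n$, and let $(g_{n,k})$ be independent standard complex Gaussian variables. The initial datum is
\[
\phi=\sum_{n\ge0}\phi_n,\qquad \phi_n=\lambda_n^{-\alpha}g_n,\qquad g_n=\sum_{|k|\le n}g_{n,k}b_{n,k}.
\]
Almost surely, $\phi\in H^s$ if and only if $s<\alpha-1$. The truncated second Picard iteration is
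\[
\cI_N(t)=-i\int_0^t\e^{-i(t-t')L}\cN(\e^{-it'L}\Pi_N\phi)\dd t'.
\]
The main theorem of \cite{BCLST} states that, for $\alpha>\frac12$ and $N$ large,
\begin{equation}\label{eq:old}
\E\|\cI_N(t)\|_{H^{\alpha-1}}^2\ge c\,t^2\log N .
\end{equation}
Two questions are left open there: whether the divergence is almost sure, and whether the restriction $\alpha>\frac12$ has a meaning. We answer both.

The Funk transform $\cR f(\nu)$, $\nu\in\Sp$, is the mean of $f$ over the great circle orthogonal to $\nu$. As in \cite{BCST}, we write $|f|^{\diamond2}=|f|^2-\|f\|^2$. We set
\begin{equation}\label{eq:W}
W_K(t)=\int_0^t|\e^{-it'L}\Pi_K\phi|^{\diamond2}\dd t',\qquad \Theta_K(t)=\cR W_K(t).
\end{equation}

\begin{theorem}\label{th:main}
Let $\alpha>\frac12$ and $T>0$. There is a random variable $C_T$ with $\E C_T<\infty$ such that the following holds almost surely.
\begin{enumerate}
\item $\Theta_K$ has a limit $\Theta$ in $C([-T,T];L^2)$, and $\cI_N$ has a limit $\cI$ in $C([-T,T];H^s)$ for every $s<\alpha-1$.
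\item For all $N\ge2$ and all $|t|\le T$,
\begin{equation}\label{eq:main}
\Big|\,\|\cI_N(t)\|_{H^{\alpha-1}}^2-8\,\|\Theta(t)\|^2\log N\,\Big|\le C_T .
\end{equation}
The same bound holds with $\Pi_N\cI(t)$ in place of $\cI_N(t)$.
\item $\Theta(t)\ne0$ for every $t\neq0$.
\end{enumerate}
In particular, almost surely, for all $t\ne0$ at once, $\|\cI_N(t)\|_{H^{\alpha-1}}\to\infty$ and $\cI(t)\notin H^{\alpha-1}$.
\end{theorem}

\begin{theorem}\label{th:below}
Let $\alpha\le\frac12$. Set $\kappa_N=(\log N)^{1/2}$ if $\alpha=\frac12$, and $\kappa_N=N^{1-2\alpha}$ if $\alpha<\frac12$. There are $C$ and $N_0$ such that, for $N\ge N_0$, $t\ne0$ and $\eps>0$,
\[
\mathbb P\big(\|\pi_1\cI_N(t)\|\le\eps|t|\kappa_N\big)
+\mathbb P\big(\|\cI_N(t)\|_{H^{\alpha-1}}\le\eps|t|\kappa_N\log N\big)\le C\eps^{1/3}.
\]
In particular, for each $t\neq0$, $\|\cI_N(t)\|_{H^s}\to\infty$ in probability for every $s\in\R$, and the sequence $(\cI_N(t))_N$ is almost surely unbounded in $\mathcal D'(\Sp)$.
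\end{theorem}

Some comments are in order.
\begin{itemize}
\item Taking expectations in \eqref{eq:main} turns \eqref{eq:old} into an asymptotic equality, with error $O(1)$. Divergence in probability could be deduced from \eqref{eq:old} by anticoncentration of polynomials. Theorem~\ref{th:main} gives the full almost sure limit, its value, and a null set independent of $t$.
\item The second Picard iteration has a limit if and only if $\alpha>\frac12$. For $\alpha\le\frac12$ there is variance blowup, in the terminology of \cite{OT}. The threshold corresponds to the regularity $-\frac12$, which is the probabilistic scaling exponent of \cite{DNY2} for a cubic equation.
\item Theorem~\ref{th:below} extends \eqref{eq:old} to all $\alpha\le\frac12$, with a faster rate. In this range we only prove lower bounds.
\end{itemize}

A statement about one Picard iteration does not by itself say anything about the solution. Our last result concerns the solution $u$ of \eqref{eq:NLS} with $u(0)=\phi$, on a compact interval $J$ containing $0$ in its interior. For $\alpha>\frac32$, $u$ is the solution of \cite{BGT04} and $J$ is any compact subinterval of its lifespan, which is $\R$ when $\alpha>2$. For $1<\alpha\le\frac32$, $u$ and $J$ are the solution and the random interval of \cite{BCST}. Both results are recalled in Section~\ref{sec:flow}. Set
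\[
\Theta_u(t)=\cR\int_0^t|u(t')|^{\diamond2}\dd t'.
\]

\begin{theorem}\label{th:flow}
Let $\alpha>1$. Almost surely, uniformly in $t\in J$,
\begin{align}
\lim_{N\to\infty}\frac{\|\Pi_N(u(t)-\e^{-itL}\phi)\|_{H^{\alpha-1}}^2}{\log N}&=8\int_{\Sp}\sin^2\Theta_u(t)\dd\sigma,\label{eq:flow1}\\
\lim_{N\to\infty}\ \inf_{m:\R\to\C}\frac{\|\Pi_N(u(t)-m(L)\phi)\|_{H^{\alpha-1}}^2}{\log N}&=2-2\Big|\int_{\Sp}\e^{-2i\Theta_u(t)}\dd\sigma\Big|^2.\label{eq:flow2}
\end{align}
Moreover, there is a random $\tau>0$ such that both limits are positive for $0<|t|<\tau$. For these times, $u(t)-m(L)\phi\notin H^{\alpha-1}$ for every function $m$.
\end{theorem}

The function $m$ may depend on $t$ and on $\phi$. Thus neither a gauge transform nor a modified dispersion relation can restore the decomposition into a linear part and a smoother remainder. This differs from the radial problem on the ball, where the random averaging operators are scalar phases \cite{BCSTball}. Theorem~\ref{th:flow} does not cover $\alpha=1$. Its range $1<\alpha\le\frac32$ is the only place where we rely on the preprint \cite{BCST}.

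The three theorems have a common mechanism. The resonant interaction found in \cite{BCLST} acts on $\cE_n$ as the compression of the potential $2|u|^{\diamond2}$. A Gaussian vector of $\cE_n$ samples all great circles uniformly, and the part carried by the circle $\nu^\perp$ acquires the phase $\e^{-2i\Theta_u(t,\nu)}$. The averaging principle is classical. What is new here is its use with a rough random potential, which depends on the vector it acts on.

\subsection*{Organization of the article}
Section~\ref{sec:sph} contains the facts on spherical harmonics, and Section~\ref{sec:prep} the Gaussian computations. Theorems~\ref{th:main}, \ref{th:below} and \ref{th:flow} are proved in Sections~\ref{sec:proof}, \ref{sec:below} and \ref{sec:flow}. Implicit constants may depend on $\alpha$, on $T$ and on the small exponents $\eps,\delta$.

\section{Spherical harmonics}\label{sec:sph}

\subsection{Legendre polynomials}

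Let $P_n$ be the Legendre polynomial, with $P_n(1)=1$. The kernel of $\pi_n$ is
\begin{equation}\label{eq:add}
\sum_k b_{n,k}(x)\overline{b_{n,k}(y)}=d_nP_n(x\cdot y).
\end{equation}
By the Funk--Hecke formula, a kernel $h(x\cdot y)$ acts on $\cE_\ell$ as the scalar $\frac12\int_{-1}^1hP_\ell$, and $\cR$ acts on $\cE_\ell$ as $P_\ell(0)$. The operator $\cR$ preserves the mean and is a contraction of $L^1$.

Set $A_j=4^{-j}\binom{2j}{j}$. This sequence decreases and is comparable to $(1+j)^{-1/2}$. One has $|P_{2j}(0)|=A_j$ and $P_{2j+1}(0)=0$. The classical expansion $P_\ell(\cos\theta)=\sum_{j=0}^\ell A_jA_{\ell-j}\cos((\ell-2j)\theta)$ gives
\begin{equation}\label{eq:mean}
\frac1\pi\int_0^\pi P_\ell(\cos\theta)\dd\theta=P_\ell(0)^2 .
\end{equation}

We also use $|P_n(\cos\theta)|\lesssim\min(1,(\lambda_n\sin\theta)^{-1/2})$, see \cite[Theorem 7.3.3]{Sze}. Splitting the integral at $\sin\theta=1/\lambda_n$, we get
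\[
\int_0^\pi|P_n(\cos\theta)|(\sin\theta)^{-1/2}\dd\theta\lesssim\lambda_n^{-1/2}\log(2+n).
\]
We apply this to one factor and the pointwise bound to the others. For $\vec n=(n_0,n_1,n_2,n_3)\in\N^4$ and $Q(\vec n):=\frac12\int_{-1}^1P_{n_0}P_{n_1}P_{n_2}P_{n_3}$, this gives
\begin{equation}\label{eq:Q}
|Q(\vec n)|\lesssim\frac{\log(2+n_0)}{(\lambda_{n_0}\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{1/2}},
\qquad
\int_0^\pi|P_mP_{m'}|(\cos\theta)\dd\theta\lesssim\frac{\log(2+m)}{(\lambda_m\lambda_{m'})^{1/2}}.
\end{equation}

Finally, let $\rho_{n,\ell}=\frac{d_n}2\int_{-1}^1P_n^2P_\ell$. By Adams' formula \cite{Ada}, it vanishes unless $\ell=2j\le2n$, and
\[
\rho_{n,2j}=A_j^2\,\frac{2n+1}{2n+2j+1}\,\frac{A_{n-j}}{A_{n+j}} .
\]
Since $A_j/A_{j+1}=1+\frac1{2j+1}$, it follows that
\begin{equation}\label{eq:rho}
\rho_{n,2j}\ge\tfrac12A_j^2\quad(j\le n),\qquad
\rho_{n,\ell}=P_\ell(0)^2\big(1+O(\ell/n)\big)\quad(\ell\le n).
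\end{equation}

\subsection{Compression of a potential to an eigenspace}

For $f\in L^1(\Sp)$, define $T_n(f):\cE_n\to\cE_n$ by $T_n(f)h=\pi_n(fh)$. By \eqref{eq:add}, $T_n(f)$ is the integral against $f\dd\sigma$ of rank one operators of norm $d_n$. Hence its operator norm and its trace norm satisfy
\begin{equation}\label{eq:Tn}
\|T_n(f)\|_{\rm op}\le\|f\|_{L^\infty},\qquad \|T_n(f)\|_{\rm op}\le\|T_n(f)\|_{\rm tr}\le d_n\|f\|_{L^1}.
\end{equation}
For $f\in L^2$, \eqref{eq:add} and the Funk--Hecke formula give the Hilbert--Schmidt norm:
\begin{equation}\label{eq:HS}
\frac1{d_n}\|T_n(f)\|_{\rm HS}^2=d_n\iint P_n(x\cdot y)^2f(x)\overline{f(y)}\dd\sigma\dd\sigma=\sum_\ell\rho_{n,\ell}\|\pi_\ell f\|^2 .
\end{equation}
In particular $T_n$, like $\cR$, vanishes on odd functions.

The next lemma is a form of the Szeg\H o type theorems of \cite{Wei,Gui,Wid}. We include a proof.

\begin{lemma}\label{lem:szego}
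If $f_1,\dots,f_p$ are polynomials, then
\[
\lim_{n\to\infty}d_n^{-1}\tr\big(T_n(f_1)\cdots T_n(f_p)\big)=\int_{\Sp}\cR f_1\cdots\cR f_p\dd\sigma .
\]
\end{lemma}

\begin{proof}
Let $S=(S_1,S_2,S_3)$ be the restriction of $-in^{-1}x\wedge\nabla$ to $\cE_n$. For a unit vector $a$, the operator $a\cdot S$ is self-adjoint with simple eigenvalues $k/n$, $|k|\le n$. Therefore
\[
d_n^{-1}\tr(a\cdot S)^r\longrightarrow\frac12\int_{-1}^1z^r\dd z=\int_{\Sp}(a\cdot\nu)^r\dd\sigma(\nu).
\]
The commutators $[S_i,S_j]$ are $O(1/n)$ in operator norm. So a monomial of degree $r$ in $S$ equals its symmetrization up to $O(1/n)$, and by polarization the symmetrization is a linear combination of powers $(a\cdot S)^r$. Consequently,
\begin{equation}\label{eq:ncpoly}
d_n^{-1}\tr H(S)\to\int_{\Sp}H(\nu)\dd\sigma(\nu)\quad\text{for every noncommutative polynomial }H.
\end{equation}

Let $h_q(z)=A_{q/2}(1-z^2)^{q/2}$ for even $q$, and $h_q=0$ for odd $q$. Then $\cR((a\cdot x)^q)(\nu)=h_q(a\cdot\nu)$. We claim that
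\[
\|T_n((a\cdot x)^q)-h_q(a\cdot S)\|_{\rm op}\to0 .
\]
By rotation we take $a=e_3$. Both operators are then diagonal in the standard basis $(Y_{n,k})$, which satisfies
\[
x_3Y_{m,k}=c_{m+1,k}Y_{m+1,k}+c_{m,k}Y_{m-1,k},\qquad c_{m,k}=\Big(\frac{(m^2-k^2)_+}{4m^2-1}\Big)^{1/2}.
\]
For $|m-n|\le q$ we have $c_{m,k}=\frac12(1-k^2/n^2)^{1/2}+o(1)$, uniformly in $|k|\le n$. Summing over the closed paths of length $q$, we find $\jb{x_3^qY_{n,k}|Y_{n,k}}=h_q(k/n)+o(1)$, which is the claim. The functions $(a\cdot x)^q$ span the polynomials, so the lemma follows from \eqref{eq:ncpoly}.
\end{proof}

Let $J\ni0$ be a compact interval and let $V\in L^1(J\times\Sp)$ be real. We denote by $U_n[V](t)$ the unitary operator on $\cE_n$ which solves
\[
i\partial_tU=2T_n(V(t))U,\qquad U(0)=\mathrm{Id}.
\]
Duhamel's formula and \eqref{eq:Tn} give, for $t\in J$,
\begin{equation}\label{eq:Lip}
\begin{split}
\|U_n[V](t)-U_n[V'](t)\|_{\rm op}&\le2\|V-V'\|_{L^1(J;L^\infty)},\\
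d_n^{-1}\|U_n[V](t)-U_n[V'](t)\|_{\rm tr}&\le2\|V-V'\|_{L^1(J\times\Sp)}.
\end{split}
\end{equation}

\begin{proposition}\label{prop:trace}
If real potentials $V^{(n)}$ converge to $V$ in $L^1(J\times\Sp)$, then uniformly in $t\in J$,
\[
d_n^{-1}\tr U_n[V^{(n)}](t)\longrightarrow\int_{\Sp}\exp\Big(-2i\cR\int_0^tV(t')\dd t'\Big)\dd\sigma .
\]
\end{proposition}

\begin{proof}
Both sides are $2$-Lipschitz functions of the potential in $L^1(J\times\Sp)$. By density, we may assume that $V^{(n)}=V$ is a real polynomial in $(t,x)$. The Dyson series of $U_n[V](t)$ then converges in operator norm, uniformly in $n$ and $t$. By Lemma~\ref{lem:szego}, the normalized trace of its $p$-th term tends, uniformly in $t$, to $\frac1{p!}\int(-2i\cR\int_0^tV)^p\dd\sigma$.
\end{proof}

\section{Preparations}\label{sec:prep}

\subsection{Gaussian measures}

We abbreviate an index $(n,k)$ by $a$. Let $\mathcal B_N$ be the $\sigma$-algebra generated by $g_0,\dots,g_N$. The following facts are instances of Wick's formula \cite{Jan}. The variables $g_a\bar g_{a'}-\delta_{aa'}$ are centered and orthonormal. Hence, for an operator $B$ on $\cE_n$,
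\begin{equation}\label{eq:quad}
\E\jb{Bg_n|g_n}=\tr B,\qquad \E|\jb{Bg_n|g_n}-\tr B|^2=\|B\|_{\rm HS}^2 .
\end{equation}
The variables $G_{a_1a_2a_3}=g_{a_1}\bar g_{a_2}g_{a_3}-\delta_{a_1a_2}g_{a_3}-\delta_{a_3a_2}g_{a_1}$ are orthogonal to all the $g_a$, and
\begin{equation}\label{eq:wick}
\E\big[G_{a_1a_2a_3}\overline{G_{a_1'a_2'a_3'}}\big]=\delta_{a_2a_2'}\big(\delta_{a_1a_1'}\delta_{a_3a_3'}+\delta_{a_1a_3'}\delta_{a_3a_1'}\big).
\end{equation}
Both kinds of variables have zero conditional expectation given $\mathcal B_N$ as soon as one of their indices has degree $>N$. Our truncated sums will therefore be martingales. Recall that, by Doob's inequality, a Banach valued martingale which converges in $L^2(\mathbb P)$ converges almost surely, and the supremum of its norms is in $L^2(\mathbb P)$.

For $\mu\in\Z$, set $F_t(\mu)=\int_0^t\e^{it'\mu}\dd t'$. Since $|F_t(\mu)|\lesssim\jb\mu^{-1}$ for $|t|\le T$, the Cauchy--Schwarz inequality gives, for vectors $f_\mu$ in a normed space and $\eps>0$,
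\begin{equation}\label{eq:time}
\sup_{|t|\le T}\Big\|\sum_\mu F_t(\mu)f_\mu\Big\|^2\lesssim\sum_\mu\jb\mu^{-1+\eps}\|f_\mu\|^2 .
\end{equation}

\subsection{Decomposition of the second Picard iteration}

Set $\cN(f,g,h)=f\bar gh-\jb{f|g}h-\jb{h|g}f$, so that $\cN(u)=\cN(u,u,u)$. For $\vec n\in\N^4$, write $a_j=(n_j,k_j)$ and define
\begin{align*}
\Phi(\vec n)&=\lambda_{n_0}^2-\lambda_{n_1}^2+\lambda_{n_2}^2-\lambda_{n_3}^2,\\
Z(\vec n)&=(\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{-\alpha}\sum_{k_1,k_2,k_3}G_{a_1a_2a_3}\,\pi_{n_0}\cN(b_{a_1},b_{a_2},b_{a_3}).
\end{align*}
By \eqref{eq:add}, $\sum_k\cN(b_{n,k},b_{n,k},h)=-\pi_nh$. Therefore
\begin{equation}\label{eq:contr}
\pi_{n_0}\cN(\phi_{n_1},\phi_{n_2},\phi_{n_3})=Z(\vec n)-2\cdot\mathbf 1_{n_0=n_1=n_2=n_3}\lambda_{n_0}^{-2\alpha}\phi_{n_0}.
\end{equation}
With $\Gamma_N=\{\vec n:n_1,n_2,n_3\le N\}$, we obtain
\begin{equation}\label{eq:dec}
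\e^{itL}\cI_N(t)=2it\sum_{n\le N}\lambda_n^{-2\alpha}\phi_n-i\sum_{\vec n\in\Gamma_N}F_t(\Phi(\vec n))Z(\vec n).
\end{equation}
The sum is finite, because $Z(\vec n)=0$ when $n_0>n_1+n_2+n_3$.

\begin{lemma}\label{lem:var}
If $c:\N^4\to\C$ is finitely supported and symmetric in $(n_1,n_3)$, then
\[
\E\Big\|\sum_{\vec n}c(\vec n)Z(\vec n)\Big\|^2=2\sum_{\vec n}|c(\vec n)|^2q(\vec n),
\]
where $q(\vec n)\ge0$ is given by
\begin{multline*}
(\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{2\alpha}q(\vec n)=d_{n_0}d_{n_1}d_{n_2}d_{n_3}Q(\vec n)\\
-\big(\mathbf 1_{n_0=n_1,\,n_2=n_3}+\mathbf 1_{n_0=n_3,\,n_2=n_1}\big)d_{n_0}d_{n_2}+2\cdot\mathbf 1_{n_0=n_1=n_2=n_3}d_{n_0}.
\end{multline*}
In particular $q(\vec n)=0$ if $n_0>n_1+n_2+n_3$, and with $\beta:=2\alpha-\frac12$,
\begin{equation}\label{eq:qbound}
\lambda_{n_0}^{2(\alpha-1)}q(\vec n)\lesssim\lambda_{n_0}^{\beta-1}(\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{-\beta}\log(2+n_0).
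\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:wick}, the identity holds with $(\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{2\alpha}q(\vec n)=\sum_{k_0,\dots,k_3}|D-D'-D''|^2$, where
\[
D=\int\bar b_{a_0}b_{a_1}\bar b_{a_2}b_{a_3}\dd\sigma,\qquad D'=\delta_{a_0a_1}\delta_{a_2a_3},\qquad D''=\delta_{a_0a_3}\delta_{a_2a_1}.
\]
By \eqref{eq:add},
\[
\sum|D|^2=d_{n_0}d_{n_1}d_{n_2}d_{n_3}Q(\vec n),\qquad \sum DD'=\sum D'^2=\mathbf 1_{n_0=n_1,\,n_2=n_3}d_{n_0}d_{n_2},
\]
and similarly for $D''$. Also $\sum D'D''=\mathbf 1_{n_0=n_1=n_2=n_3}d_{n_0}$. This gives the formula for $q$. The terms on its second line have a nonpositive sum, so \eqref{eq:qbound} follows from \eqref{eq:Q}.
\end{proof}

\subsection{The averaged potential}

In this subsection and in Section~\ref{sec:proof}, we assume $\alpha>\frac12$ and set
\[
\gamma=\min(\beta,1)\in(\tfrac12,1].
\]
For $m'<m$ we have $\lambda_m^2-\lambda_{m'}^2\ge(m-m')\lambda_m$. Separating the cases $m'\le m/2$ and $m'>m/2$, we get, for $0\le\theta\le1$,
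\begin{equation}\label{eq:sum1}
\sum_{m'<m}\frac{\lambda_{m'}^{-\theta}}{\lambda_m^2-\lambda_{m'}^2}\lesssim\lambda_m^{-1-\theta}\log(2+m).
\end{equation}
Adding the diagonal term gives
\begin{equation}\label{eq:sum2}
\sum_{m'\le m}\frac{(\lambda_m\lambda_{m'})^{-\gamma}}{\jb{\lambda_m^2-\lambda_{m'}^2}}\lesssim\lambda_m^{-2\gamma}.
\end{equation}

\begin{lemma}\label{lem:Theta}
The sequence $\Theta_K$ converges almost surely in $C([-T,T];L^2)$. Its limit satisfies, for some $\eta>0$,
\[
\E\sup_{|t|\le T}\|\Theta(t)-\Theta_K(t)\|^2\lesssim K^{-\eta}.
\]
Moreover, $t\mapsto\pi_2\Theta(t)$ is almost surely locally absolutely continuous.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Wexp}
W_K(t)=\sum_{m,m'\le K}F_t(\lambda_{m'}^2-\lambda_m^2)X_{m,m'},\qquad X_{m,m'}=\phi_m\bar\phi_{m'}-\jb{\phi_m|\phi_{m'}}.
\end{equation}
By \eqref{eq:add}, with $a=(m,k)$ and $a'=(m',k')$,
\[
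X_{m,m'}=(\lambda_m\lambda_{m'})^{-\alpha}\sum_{k,k'}(g_a\bar g_{a'}-\delta_{aa'})(b_a\bar b_{a'}-\delta_{aa'}).
\]
Thus $\Theta_K$ is a martingale, and different pairs $(m,m')$ are orthogonal in probability. Moreover $\pi_0X_{m,m'}=0$, and for $\ell\ge1$,
\[
\E\|\pi_\ell X_{m,m'}\|^2=(\lambda_m\lambda_{m'})^{-2\alpha}d_md_{m'}\,p_\ell,\qquad\text{where}\quad P_mP_{m'}=\sum_{\ell\ge0}p_\ell P_\ell .
\]
Since $p_0\ge0$, \eqref{eq:mean} and \eqref{eq:Q} give
\[
\E\|\cR X_{m,m'}\|^2\le(\lambda_m\lambda_{m'})^{-2\alpha}\frac{d_md_{m'}}\pi\int_0^\pi(P_mP_{m'})(\cos\theta)\dd\theta\lesssim(\lambda_m\lambda_{m'})^{-\gamma}\log(2+m).
\]
By \eqref{eq:time} and \eqref{eq:sum2}, for $K'>K$,
\[
\E\sup_{|t|\le T}\|\Theta_{K'}(t)-\Theta_K(t)\|^2\lesssim\sum_{m>K}\lambda_m^{-2\gamma+3\eps}.
\]
As $2\gamma>1$, the first two claims follow by taking $\eps$ small.

Finally, $\pi_2X_{m,m'}=0$ unless $|m-m'|\le2$. Hence, uniformly in $t$,
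\[
\E\|\partial_t\pi_2(\Theta_{K'}-\Theta_K)(t)\|^2\lesssim\sum_{m>K}\lambda_m^{-2\gamma}\log(2+m).
\]
So $\pi_2\Theta$ belongs almost surely to $H^1([-T,T];\cE_2)$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

\subsection{Isolating the divergent term}

For $n\ge2$, set $K_n=\lfloor n^{1/16}\rfloor$, so that $2K_n\le n$. Let
\[
\mathcal A=\{\vec n:\ n_0=n_1\ge2,\ n_2,n_3\le K_{n_0}\}\cup\{\vec n:\ n_0=n_3\ge2,\ n_1,n_2\le K_{n_0}\}.
\]
The union is disjoint. On the first set, \eqref{eq:contr} gives $Z(\vec n)=T_{n_0}(X_{n_3,n_2})\phi_{n_0}$, and the second set is symmetric. By \eqref{eq:dec} and \eqref{eq:Wexp}, $\e^{itL}\cI_N(t)=\mathrm M_N(t)+\mathrm R_N(t)$, where
\begin{align*}
\mathrm M_N(t)&=-2i\sum_{2\le n\le N}T_n(W_{K_n}(t))\phi_n,\\
\mathrm R_N(t)&=2it\sum_{n\le N}\lambda_n^{-2\alpha}\phi_n-i\sum_{\vec n\in\Gamma_N\setminus\mathcal A}F_t(\Phi(\vec n))Z(\vec n).
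\end{align*}

\begin{proposition}\label{prop:R}
There is $\delta>0$ such that $\mathrm R_N$ converges almost surely in $C([-T,T];H^{\alpha-1+\delta})$, and
\[
\E\sup_N\sup_{|t|\le T}\|\mathrm R_N(t)\|_{H^{\alpha-1+\delta}}^2<\infty .
\]
\end{proposition}

\begin{proof}
Since $\mathrm R_N$ is a martingale, it suffices to prove convergence in $L^2(\mathbb P)$. For the first sum this follows from $\sum_n\lambda_n^{2\delta-1-4\alpha}<\infty$.

For the second sum, we group the terms by the value of $\Phi$, and we apply \eqref{eq:time} and Lemma~\ref{lem:var}. Let $\lambda_*=\max(\lambda_{n_1},\lambda_{n_2},\lambda_{n_3})$. Only the terms with $n_0\le n_1+n_2+n_3$ are present. For them, $\lambda_{n_0}\lesssim\lambda_*$ and $|\Phi|\lesssim\lambda_*^2$, and we may replace $\beta$ by $\gamma$ in \eqref{eq:qbound}. We are reduced to the convergence of
\[
\sum_{\vec n\notin\mathcal A,\ n_0\le n_1+n_2+n_3}\lambda_*^{2\delta+3\eps}w(\vec n),\qquad w(\vec n)=\frac{\lambda_{n_0}^{\gamma-1}(\lambda_{n_1}\lambda_{n_2}\lambda_{n_3})^{-\gamma}}{\jb{\Phi(\vec n)}}.
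\]
Let $M\ge2$ be dyadic. We show that the sum of $w(\vec n)$ over these indices, restricted to $M/2\le\lambda_*<M$, is $O(M^{-\eta})$ for some $\eta=\eta(\gamma)>0$. It is then enough to choose $2\delta+3\eps<\eta$. Up to exchanging $n_1$ and $n_3$, there are three cases.

\medskip\noindent\textbf{Case 1: $n_0=n_1$.}
Here $w=\lambda_{n_0}^{-1}(\lambda_{n_2}\lambda_{n_3})^{-\gamma}\jb{\lambda_{n_2}^2-\lambda_{n_3}^2}^{-1}$. Since $\vec n\notin\mathcal A$, we have $\max(\lambda_{n_2},\lambda_{n_3})\gtrsim\lambda_{n_0}^{1/16}$, and hence $\max(\lambda_{n_2},\lambda_{n_3})\gtrsim M^{1/16}$. By \eqref{eq:sum2}, the contribution is $O(M^{(1-2\gamma)/16}\log M)$.

\medskip\noindent\textbf{Case 2: $n_2=n_3$ and $n_0\ne n_1$.}
Here $w\le\lambda_{n_2}^{-2\gamma}\cdot\lambda_{n_0}^{\gamma-1}\lambda_{n_1}^{-\gamma}|\lambda_{n_0}^2-\lambda_{n_1}^2|^{-1}$. We use \eqref{eq:sum1} with $\theta=\gamma$ and with $\theta=1-\gamma$. It shows that the sum of the second factor over $\max(n_0,n_1)=m$ is $O(\lambda_m^{-2}\log(2+m))$. One of $\lambda_{n_1},\lambda_{n_2}$ is at least $M/2$, so the contribution is $O(M^{1-2\gamma}+M^{-1}\log M)$.

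\medskip\noindent\textbf{Case 3: $\{n_0,n_2\}\cap\{n_1,n_3\}=\emptyset$.}
We use the divisor argument of \cite{Bou96}. Fix the value of $\Phi$ and any two of the four indices. The other two, say $n$ and $n'$, solve an equation of one of the forms
\[
(2n+1)^2+(2n'+1)^2=c\qquad\text{or}\qquad(n-n')(n+n'+1)=c,
\]
with $|c|\lesssim M^2$. In the second form $n\ne n'$, so $c\ne0$. The divisor bounds in $\Z[i]$ and in $\Z$ leave $O(M^\eps)$ solutions.

Now localize $\lambda_{n_0}$ at a dyadic size $N_0$, and the two smallest of $\lambda_{n_1},\lambda_{n_2},\lambda_{n_3}$ at dyadic sizes $N'\le N''$. For each value of $\Phi$, the number of quadruples is
\[
\lesssim M^\eps N'\min(N_0,N'')\le M^\eps N'N_0^{1-\gamma}(N'')^\gamma .
\]
The numerator of $w$ is $\lesssim N_0^{\gamma-1}(N'N''M)^{-\gamma}$. The product of these two bounds is $M^{\eps-\gamma}(N')^{1-\gamma}\lesssim M^{1-2\gamma+\eps}$. The sum of $\jb\Phi^{-1}$ over the values of $\Phi$ and the three dyadic sums cost $O(\log^4M)$.

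\medskip
Since $2\gamma>1$, each case gains a power of $M$.
\end{proof}

\subsection{Asymptotics of the divergent term}

The next lemma is uniform in the potential. This is what allows us to treat all times at once.

\begin{lemma}\label{lem:gram}
For $n\ge2$, there is a random variable $\xi_n$, depending only on $g_n$, such that $\E\xi_n^2\lesssim n^{-1/2}$ and, for every polynomial $f$ of degree at most $2K_n$,
\[
\big|d_n^{-1}\|T_n(f)g_n\|^2-\|\cR f\|^2\big|\le\xi_n\|\cR f\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is even. The functions $f_a=b_{\ell,k}/P_\ell(0)$, with $\ell\le2K_n$ even, form a basis of the even polynomials of degree at most $2K_n$. This basis is orthonormal for the norm $\|\cR f\|$. It has $O(K_n^2)$ elements, and $\|f_a\|_{L^\infty}\le d_\ell^{1/2}/A_{\ell/2}\lesssim K_n$.

Let $H$ be the matrix with entries $d_n^{-1}\jb{T_n(f_a)g_n|T_n(f_{a'})g_n}$, and set $\xi_n=\|H-\mathrm{Id}\|_{\rm op}$. By \eqref{eq:quad} and the polarization of \eqref{eq:HS}, $\E H$ is diagonal with entries $\rho_{n,\ell}/P_\ell(0)^2$. These are $1+O(K_n/n)$ by \eqref{eq:rho}. By \eqref{eq:quad} and \eqref{eq:Tn}, each entry of $H$ has variance
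\[
d_n^{-2}\|T_n(f_{a'})^*T_n(f_a)\|_{\rm HS}^2\lesssim K_n^4/n .
\]
Hence $\E\|H-\E H\|_{\rm HS}^2\lesssim K_n^8/n\le n^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:M}
For $s<\alpha-1$, $\mathrm M_N$ converges almost surely in $C([-T,T];H^s)$, and $\E\sup_{N}\sup_{|t|\le T}\|\mathrm M_N(t)\|_{H^s}^2<\infty$. Moreover,
\[
\E\sup_{N\ge2}\sup_{|t|\le T}\Big|\|\mathrm M_N(t)\|_{H^{\alpha-1}}^2-8\|\Theta(t)\|^2\log N\Big|<\infty .
\]
\end{proposition}

\begin{proof}
Set $x_n(t)=d_n^{-1}\|T_n(W_{K_n}(t))g_n\|^2$, so that
\begin{equation}\label{eq:Mnorm}
\|\mathrm M_N(t)\|_{H^s}^2=4\sum_{2\le n\le N}\lambda_n^{2s-2\alpha}d_n\,x_n(t).
\end{equation}
By Lemma~\ref{lem:gram},
\[
\big|x_n(t)-\|\Theta(t)\|^2\big|\le\xi_n\|\Theta_{K_n}(t)\|^2+\big|\|\Theta_{K_n}(t)\|^2-\|\Theta(t)\|^2\big|.
\]
Since $K_n<n$, the variable $\xi_n$ is independent of $\Theta_{K_n}$. Lemma~\ref{lem:Theta} then gives, for some $\eta'>0$,
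\[
\E\sup_{|t|\le T}\big|x_n(t)-\|\Theta(t)\|^2\big|\lesssim n^{-\eta'}.
\]
In particular $\E\sup_{|t|\le T}x_n(t)\lesssim1$, and the claims for $s<\alpha-1$ follow from \eqref{eq:Mnorm}. For $s=\alpha-1$, we use $4\sum_{2\le n\le N}\lambda_n^{-2}d_n=8\log N+O(1)$ and $\sum_nn^{-1-\eta'}<\infty$.
\end{proof}

\subsection{Nonvanishing of the leading coefficient}

\begin{proposition}\label{prop:nonzero}
Almost surely, $\pi_2\Theta(t)\ne0$ for every $t\ne0$.
\end{proposition}

\begin{proof}
Recall that $\cR=-\frac12$ on $\cE_2$. First fix $t\ne0$ and condition on $(g_n)_{n\ne1}$. By \eqref{eq:Wexp}, $-2\pi_2\Theta(t)$ is the sum of $t\,\pi_2|\phi_1|^2$ and a real-affine function of $\phi_1$. The quadratic map $h\mapsto\pi_2|h|^2$ is not identically zero on $\cE_1$, as $h=x_3$ shows. The zero set of a nonzero polynomial is negligible, so $\pi_2\Theta(t)\ne0$ almost surely. This settles the countable set $\frac\pi3\Z\setminus\{0\}$.

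For the other times we use the constant mode $g_0\in\cE_0=\C$. We have $\lambda_2^2-\lambda_0^2=6$, and $F_t(6)\ne0$ for $t\notin\frac\pi3\Z$. By \eqref{eq:Wexp},
\[
-2\pi_2\Theta(t)=B\big(F_t(6)g_0\big)+h(t),\qquad B\zeta=2\operatorname{Re}(\zeta\bar\phi_2).
\]
Here $h$ depends only on $(g_n)_{n\ge1}$, and it is locally absolutely continuous by Lemma~\ref{lem:Theta}. Condition on $(g_n)_{n\ge1}$. Almost surely, $\operatorname{Re}\phi_2$ and $\operatorname{Im}\phi_2$ are linearly independent, so the real-linear map $B$ has a left inverse $B'$. If $\pi_2\Theta(t)=0$ for some $t\notin\frac\pi3\Z$, then $g_0$ lies in the set
\[
\big\{-F_t(6)^{-1}B'h(t):\ t\in\R\setminus\tfrac\pi3\Z\big\}\subset\C .
\]
This is a countable union of rectifiable curves, so it has zero area. Hence $g_0$ avoids it almost surely.
\end{proof}

\subsection{Conclusion}

Part (1) of Theorem~\ref{th:main} follows from Lemma~\ref{lem:Theta} and Propositions~\ref{prop:R} and \ref{prop:M}. Part (3) follows from Proposition~\ref{prop:nonzero}. For part (2), we expand the square and use duality:
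\[
\Big|\|\cI_N(t)\|_{H^{\alpha-1}}^2-\|\mathrm M_N(t)\|_{H^{\alpha-1}}^2\Big|\le2\|\mathrm M_N(t)\|_{H^{\alpha-1-\delta}}\|\mathrm R_N(t)\|_{H^{\alpha-1+\delta}}+\|\mathrm R_N(t)\|_{H^{\alpha-1}}^2 .
\]
The supremum of the right-hand side over $N$ and $|t|\le T$ is integrable, so \eqref{eq:main} follows from Proposition~\ref{prop:M}. The same argument applies to $\e^{itL}\Pi_N\cI(t)=\mathrm M_N(t)+\Pi_N\lim_{N'}\mathrm R_{N'}(t)$. This proves Theorem~\ref{th:main}.

Note that $\E\|\Theta(t)\|^2\ge t^2\,\E\|\cR X_{1,1}\|^2$ by orthogonality, and the last expectation is positive. This recovers \eqref{eq:old}.

\section{Divergence at and below the threshold}\label{sec:below}

We prove Theorem~\ref{th:below}. The two sums in \eqref{eq:dec} are orthogonal in probability, and Lemma~\ref{lem:var} gives the second moment of the second one as a sum of nonnegative terms. Keeping only the resonant quadruples $(n,n,m,m)$, we get for $n\le N$
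\[
\E\|\pi_n\cI_N(t)\|^2\ge2t^2\sum_{m\le N,\ m\ne n}q(n,n,m,m).
\]
Parseval's identity for Legendre polynomials gives $d_nd_mQ(n,n,m,m)=\sum_\ell d_\ell\rho_{n,\ell}\rho_{m,\ell}$. The term $\ell=0$ equals $1$, and it cancels the Wick correction in $q$. By \eqref{eq:rho}, for $m\ne n$,
\begin{align*}
q(n,n,m,m)&=\lambda_n^{-2\alpha}\lambda_m^{-4\alpha}d_nd_m\sum_{j=1}^{\min(n,m)}d_{2j}\rho_{n,2j}\rho_{m,2j}\\
&\gtrsim\lambda_n^{1-2\alpha}\lambda_m^{1-4\alpha}\log\big(1+\min(n,m)\big).
\end{align*}
For large $N$, the sum of $\lambda_m^{1-4\alpha}$ over $\sqrt N\le m\le N$ is comparable to $\kappa_N^2$, even if one term is removed. Taking $n=1$ gives the first bound below. Summing over $\sqrt N\le n\le N$ with the weight $\lambda_n^{2(\alpha-1)}$ gives the second:
\begin{equation}\label{eq:lower}
\E\|\pi_1\cI_N(t)\|^2\gtrsim t^2\kappa_N^2,\qquad\E\|\cI_N(t)\|_{H^{\alpha-1}}^2\gtrsim t^2\kappa_N^2\log^2N .
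\end{equation}

We now use the Carbery--Wright inequality \cite{CW}. It states that a nonzero real polynomial $p$ of degree at most $d$ in finitely many independent Gaussian variables satisfies
\[
\mathbb P(|p|\le\theta\,\E|p|)\le Cd\,\theta^{1/d}\qquad(\theta>0),
\]
with an absolute constant $C$. Both squared norms in \eqref{eq:lower} are polynomials of degree at most $6$. Taking $\theta$ comparable to $\eps^2$ proves the inequality in Theorem~\ref{th:below}.

Since $\kappa_N\to\infty$, we have $\|\pi_1\cI_N(t)\|\to\infty$ in probability, and hence almost surely along a subsequence. As $\cE_1$ is a finite-dimensional space of smooth functions, the remaining claims follow.\qed

\section{Lack of smoothing for the nonlinear flow}\label{sec:flow}

\subsection{The Cauchy theory}

We use two results. Note that \eqref{eq:NLS} reduces to the defocusing cubic equation on multiplying $u$ by $\e^{it(1-2\|u\|^2)}$.

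\medskip\noindent\textbf{(A)} \cite{BGT04}.
For $s>\frac12$ and data in $H^s$, there is a unique maximal solution which belongs to $C(J;H^s)\cap L^2(J;C(\Sp))$ for every compact subinterval $J$ of its lifespan. It depends continuously on the data in this space. It is global if $s\ge1$, and smooth if the data are smooth. (The fixed point in \cite{BGT04} is performed in $C_tH^s\cap L^p_tW^{r,q}$, with $p>2$ and $W^{r,q}\subset C(\Sp)$.)

\medskip
Let $u_N$ be the global smooth solution with data $\Pi_N\phi$. Set $V^{(0)}=V^{(1)}=0$ and
\[
V^{(n)}=|u_{N/2}|^{\diamond2}\quad\text{for }N/2<n\le N,\ N\ge2\text{ dyadic},\qquad U_n(t)=U_n[V^{(n)}](t).
\]
Up to the factor $\e^{-it\lambda_n^2}$, the $U_n$ are the random averaging operators of \cite{BCST}. As in \cite{Bri,DNY1,BCST}, their key property is that $U_n$ is independent of $g_n$.

\medskip\noindent\textbf{(B)} \cite[\S1.4]{BCST}.
Let $\alpha>1$. Almost surely, there is an interval $J=[-T_\omega,T_\omega]$, $T_\omega>0$, such that $u_N$ converges to a solution $u$ in $C(J;H^s)$ for all $s<\alpha-1$, and
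\begin{equation}\label{eq:structure}
\e^{itL}u(t)=\sum_nU_n(t)\phi_n+y(t),
\end{equation}
with $y\in C(J;H^{s_0})$ for some $s_0>\frac12$.

\medskip
We shall need the following property of the remainder $y$ defined by \eqref{eq:structure}:
\begin{equation}\label{eq:y}
\sup_{t\in J}\|\Pi_Ny(t)\|_{H^{\alpha-1}}^2=o(\log N).
\end{equation}
For $1<\alpha\le\frac32$ it follows from (B), since $s_0>\alpha-1$. For $\alpha>\frac32$ we prove it directly, on the whole lifespan.

\subsection{A deterministic averaging result}

For $s>0$, we use the Besov norm
\[
\|f\|_{B^s}=\|f\|+\sup_{N\in[0,\infty)}\jb N^s\|\Pi_N^\perp f\|.
\]

\begin{proposition}\label{prop:det}
Let $s>0$, and let $u\in C(J;L^2)\cap L^2(J;C(\Sp))$ solve \eqref{eq:NLS} with $u(0)=f\in B^s$. Set $V=|u|^{\diamond2}$. Then
\[
\lim_{N\to\infty}N^s\sup_{t\in J}\Big\|\Pi_N^\perp\Big(\e^{itL}u(t)-\sum_nU_n[V](t)\pi_nf\Big)\Big\|=0 .
\]
\end{proposition}

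\begin{proof}
\emph{Step 1: persistence of regularity.}
Let $\chi\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[0,\frac12]$, and set $\chi_K=\chi(-K^{-2}\Delta)$ for $K\ge1$. These operators are uniformly bounded on $L^\infty$ \cite[Corollary 2.2]{BGT04}. The function $\chi_Kh$ has degree at most $K$, and $\|h-\chi_Kh\|\le\|\Pi_{K/2}^\perp h\|$. Compare $h_1h_2h_3$ with $\prod_j\chi_{N/3}h_j$, which has degree at most $N$. This gives
\begin{equation}\label{eq:tame}
\|h_1h_2h_3\|_{B^s}\lesssim\sum_j\|h_j\|_{B^s}\prod_{i\ne j}\|h_i\|_{L^\infty}.
\end{equation}
The same proof works with the weight $\min(\jb N^s,A)$ in place of $\jb N^s$, uniformly in $A\ge1$. The corresponding norm of $u(t)$ is finite and continuous in $t$. We apply Duhamel's formula and Gronwall's lemma in this norm, and let $A\to\infty$. We obtain
\[
u\in L^\infty(J;B^s),\qquad \cN(u)\in L^1(J;B^s).
\]
Also, $\|u(t)\|=\|f\|$ for all $t\in J$.

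\medskip\noindent\emph{Step 2: reduction to a smooth potential.}
Fix an integer $K\ge1$. Set $p=\chi_Ku$, $r=u-p$ and $V_K=|p|^2-\|f\|^2$. Then
\[
\cN(u)=2V_Ku+p^2\bar u-2|p|^2p+E_K,\qquad E_K=2p|r|^2+\bar pr^2+|r|^2r .
\]
By dominated convergence, $r\to0$ in $L^2(J;L^\infty)$ as $K\to\infty$. By \eqref{eq:tame}, $\|E_K\|_{B^s}\lesssim\|r\|_{L^\infty}\|u\|_{L^\infty}\|u\|_{B^s}$. Hence
\begin{equation}\label{eq:small}
\|E_K\|_{L^1(J;B^s)}+\|V-V_K\|_{L^1(J;L^\infty)}\longrightarrow0\qquad(K\to\infty).
\end{equation}

\medskip\noindent\emph{Step 3: the nonresonant terms.}
Let $v_n(t)=\e^{it\lambda_n^2}\pi_nu(t)$. For $n>3K$ we have $\pi_n(|p|^2p)=0$, and
\begin{align*}
i\partial_tv_n-2T_n(V_K)v_n=\e^{it\lambda_n^2}\pi_nE_K&+2\sum_{0<|n'-n|\le2K}\e^{it(\lambda_n^2-\lambda_{n'}^2)}\pi_n(V_Kv_{n'})\\
&+\sum_{|n'-n|\le2K}\e^{it(\lambda_n^2+\lambda_{n'}^2)}\pi_n(p^2\bar v_{n'}).
\end{align*}
We apply $U_n[V_K](t)^{-1}$ and integrate in time. All the frequencies in the two sums have modulus at least $n$, so we integrate these terms by parts.

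The function $p$ is absolutely continuous in time, with values in a fixed finite-dimensional space. Moreover,
\[
\|\partial_tU_n[V_K]^{-1}\|_{\rm op}\le2\|V_K\|_{L^\infty},\qquad \|\partial_tv_{n'}\|=\|\pi_{n'}\cN(u)\|.
\]
Therefore, for $t\in J$, with a constant $C_K$ depending on $K$ and $u$,
\[
\|v_n(t)-U_n[V_K](t)\pi_nf\|\le\int_J\|\pi_nE_K\|+\frac{C_K}n\sum_{|n'-n|\le2K}\Big(\|\pi_{n'}f\|+\int_J\|\pi_{n'}\cN(u)\|\Big).
\]
We take the $\ell^2$ norm over $n>N$, using Minkowski's inequality and Step 1. We then replace $V_K$ by $V$, using \eqref{eq:Lip}. The upper limit of the quantity in the statement is thus at most
\[
\|E_K\|_{L^1(J;B^s)}+2\|V-V_K\|_{L^1(J;L^\infty)}\|f\|_{B^s}.
\]
We conclude by \eqref{eq:small}.
\end{proof}

\subsection{Conclusion}

We first replace quadratic forms in $g_n$ by traces.

\begin{lemma}\label{lem:lln}
Let $\alpha>1$. Almost surely, $d_n^{-1}\|g_n\|^2\to1$, and
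\[
\zeta_n(t):=d_n^{-1}\big(\jb{U_n(t)g_n|g_n}-\tr U_n(t)\big)\longrightarrow0
\]
locally uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
Fix $t$, condition on $\mathcal B_{n-1}$, and diagonalize the unitary operator $U_n(t)$. Then $\zeta_n(t)$ has the law of $d_n^{-1}\sum_k\omega_k(|g_{n,k}|^2-1)$, with $|\omega_k|=1$. This is a sum of independent centered variables, so $\E|\zeta_n(t)|^{10}\lesssim n^{-5}$. The same bound with $\omega_k=1$ proves the first claim.

The grid $n^{-2}\Z\cap[-n,n]$ has $O(n^3)$ points. Hence the maximum of $|\zeta_n|$ on this grid tends to zero almost surely. By conservation of mass, $\|V^{(n)}(t)\|_{L^1}\le2\|\phi\|^2$. So \eqref{eq:Tn} gives $\|\partial_tU_n\|_{\rm op}\le4d_n\|\phi\|^2$. Almost surely, $\zeta_n$ therefore has Lipschitz constant $O(n)$, and the bound extends from the grid to $[-n,n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flow}]
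Set $V=|u|^{\diamond2}$. We first prove \eqref{eq:y} for $\alpha>\frac32$. By Lemma~\ref{lem:lln}, $\phi\in B^{\alpha-1}$ almost surely. By (A), $u_N\to u$ in $L^2(J;L^\infty)$, so $V^{(n)}\to V$ in $L^1(J;L^\infty)$. By \eqref{eq:Lip}, $\sup_{t\in J}\|U_n(t)-U_n[V](t)\|_{\rm op}\to0$. Together with Proposition~\ref{prop:det}, this yields
\[
N^{\alpha-1}\sup_{t\in J}\|\Pi_N^\perp y(t)\|\to0 .
\]
Summing over dyadic blocks gives \eqref{eq:y}.

Now let $\alpha>1$ be arbitrary. By (A) or (B), $u_N\to u$ in $C(J;L^2)$, so $V^{(n)}\to V$ in $L^1(J\times\Sp)$. Proposition~\ref{prop:trace} and Lemma~\ref{lem:lln} give, uniformly in $t\in J$,
\[
d_n^{-1}\jb{U_n(t)g_n|g_n}\longrightarrow\Lambda(t):=\int_{\Sp}\e^{-2i\Theta_u(t)}\dd\sigma .
\]
Since $U_n(t)$ is unitary, it follows that
\begin{align*}
d_n^{-1}\|U_n(t)g_n-g_n\|^2&\longrightarrow2-2\operatorname{Re}\Lambda(t)=4\int_{\Sp}\sin^2\Theta_u(t)\dd\sigma,\\
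d_n^{-1}\inf_{c\in\C}\|U_n(t)g_n-cg_n\|^2&\longrightarrow1-|\Lambda(t)|^2 .
\end{align*}
We multiply by $\lambda_n^{-2}d_n$ and sum over $n\le N$, noting that $\sum_{n\le N}\lambda_n^{-2}d_n=2\log N+O(1)$. By \eqref{eq:y}, the remainder in \eqref{eq:structure} changes the corresponding distances in $H^{\alpha-1}$ by $o((\log N)^{1/2})$. This proves \eqref{eq:flow1} and \eqref{eq:flow2}.

It remains to prove positivity. The limit \eqref{eq:flow1} is at least the limit \eqref{eq:flow2}, so we only consider the latter. Since $u\in C(J;L^2)$,
\[
t^{-1}\Theta_u(t)\longrightarrow\vartheta:=\cR|\phi|^{\diamond2}\quad\text{in }L^1(\Sp)\text{ as }t\to0 .
\]
The function $\vartheta$ has mean zero. As at the beginning of the proof of Proposition~\ref{prop:nonzero}, $\pi_2\vartheta$ is a polynomial in $\phi_1$ with nonzero quadratic part, so $\pi_2\vartheta\neq0$ almost surely. Hence $\vartheta$ is not constant. Now
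\[
1-|\Lambda(t)|^2=2\iint\sin^2\big(\Theta_u(t,\nu)-\Theta_u(t,\nu')\big)\dd\sigma(\nu)\dd\sigma(\nu').
\]
Fatou's lemma, applied along almost everywhere convergent subsequences, gives
\[
\liminf_{t\to0}\frac{1-|\Lambda(t)|^2}{t^2}\ge2\iint\big(\vartheta(\nu)-\vartheta(\nu')\big)^2\dd\sigma(\nu)\dd\sigma(\nu')>0 .
\]
Thus $|\Lambda(t)|<1$ for all sufficiently small $t\ne0$, which completes the proof.
\end{proof}

\end{document}
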